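\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ntt}[equation]{}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\HSpin}{HSpin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGO}{PGO}
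\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\title[Recognizing the Tits construction]{The Rost invariant and the image of the Tits construction in types $\E_7$ and $\E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a group of type $\E_8$ in characteristic $0$ whose Rost invariant is a pure symbol modulo $2$ arises from the Tits construction after a field extension of odd degree. We also prove that the groups of type $\E_7$ which split over the function field of their Tits algebra arise from the Tits construction over the base field, and that they are classified by the Tits algebra and an invariant of degree $5$. Examples show that both recognition statements fail in the next case. Finally, we construct anisotropic groups of type $\E_7$ with $J$-invariant $(1,1,1,0)$, which answers a question of Geldhauser, Henke and Zhykhovich.
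\end{abstract}

\maketitle

\section{Introduction}

The construction of Tits \cite{Ti66a} attaches a group of type $\F_4$, $\E_6$, $\E_7$ or $\E_8$ to a composition algebra and an Albert algebra. These groups form the last row of the Freudenthal magic square. Every group of type $\F_4$ is obtained in this way. In the other types the output is special, and one would like to recognize it by invariants of the group itself.

Garibaldi and Petersson \cite{GaPe07} studied the construction in type $^2\E_6$, and Geldhauser and Petrov \cite{GP24} recognized its output by the Rost invariant. Geldhauser, Henke and Zhykhovich \cite{GHZ26} singled out, for every entry of the magic square, a class of groups which carries an additional cohomological invariant, and they listed Tits constructions belonging to this class. In types $\E_7$ and $\E_8$ the invariants have degree $5$ and are due to Henke \cite{He23} and Semenov \cite{S16}. They are defined by means of motives, and the formulas for them in \cite{He23} and \cite{GS10} apply to groups which are already known to come from an explicit construction.

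This article treats the converse problem. The base field has characteristic $0$. Our main result is the following.

\begin{thm}\label{main}
For a group $G$ of type $\E_8$ over $F$ the following conditions are equivalent.

1) The $2$-primary component of the Rost invariant of $G$ is a pure symbol in $H^3(F,\zz/2)$.

2) Over some extension of $F$ of odd degree, $G$ is the Tits construction of an octonion algebra $\cO$ and a reduced Albert algebra $\cA$, where $\cO$ and the coordinate algebra of $\cA$ have a common quaternion subalgebra.

In particular, such a group is split by an extension of degree not divisible by $4$.
\end{thm}

Thus, up to extensions of odd degree, these groups are given by six explicit parameters. The theorem includes the groups with trivial Rost invariant, which form the $\E_8$-entry in \cite{GHZ26}. For these, the upper motive of the variety of Borel subgroups has rank at most $2$ and all flag varieties are generically split. Neither property persists for a non-zero symbol. In Section~\ref{sec3} we use instead Vishik's theorem on the rationality of Steenrod operations to find a quadratic point on a flag variety. In Section~\ref{sec4} we combine this point with the isotropy criterion for $\E_7$ from \cite{GHZ26} and reduce to a quadratic form of dimension $16$. We do not know how to avoid the odd degree extension. Doing so would imply Serre's Conjecture~II for $\E_8$ in characteristic $0$.

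In type $\E_7$ no extension is needed, and we obtain a classification (Section~\ref{sec5}). We write $F(\cQ)$ for the function field of the conic of a quaternion algebra $\cQ$.

\begin{thm}\label{mainE7}
Let $\cQ$ be a quaternion division algebra over $F$. Every adjoint group of type $\E_7$ with Tits algebra $\cQ$ which splits over $F(\cQ)$ is the Tits construction of $\cQ$ and an Albert algebra split by $F(\cQ)$. Henke's invariant $h_5$ is a bijection from the set of isomorphism classes of these groups onto the set of symbols $[\cQ]\cup(c,\gamma,\nu)$ in $H^5(F,\zz/2)$.
\end{thm}

These are the groups with $J$-invariant $(1,0,0,0)$. In Section~\ref{sec6} we show that recognition fails in type $\E_7$ for the $J$-invariant $(1,1,0,0)$, and in type $\E_8$ for sums of two symbols with a common slot. The same method gives anisotropic groups of type $\E_7$ with $J$-invariant $(1,1,1,0)$, whose existence was left open in \cite[Remark~6.5]{GHZ26}. Section~\ref{sec7} collects the results in a table.

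\section{Preliminaries on algebraic groups and cycles}

All fields have characteristic $0$. A field is {\it $2$-special} if all its finite extensions have $2$-power degree. We count $0$ as a pure symbol. Simple roots are numbered as in Bourbaki, and $X_I$ is the variety of parabolic subgroups of type $I$, where a one-element set $I$ corresponds to a maximal parabolic subgroup. We use freely the Tits indices \cite{Ti66b}, the Tits algebras \cite[\S27]{KMRT}, and the classification of semisimple subgroups over an algebraically closed field \cite{Dy52}.

\begin{ntt}[Tits construction]\label{tits}
The split adjoint groups of types $\E_8$ and $\E_7$ contain $\G_2\times\F_4$ and $\PGL_2\times\F_4$. The induced maps on $H^1$ are the Tits constructions $T(\cO,\cA)$ and $T(\cQ,\cA)$. Each of these two subgroups is the normalizer of either of its factors. Hence a group is a Tits construction as soon as it has an $F$-subgroup which is geometrically conjugate to one of the factors. In $\E_8$ the factor $\G_2$ is the standard subgroup $\G_2\subset\Spin_8\subset\HSpin_{16}$. In both types the factor $\F_4$ lies in a Levi subgroup of type $\E_6$. The Tits algebra of $T(\cQ,\cA)$ is $\cQ$.

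Albert algebras have invariants $f_3$, $f_5$ and $g_3$. The reduced ones are those with $g_3=0$, and they are classified by $f_3$ and $f_5$ \cite[\S40]{KMRT}.
\end{ntt}

\begin{ntt}[Rost invariant]\label{rost}
We write $r(\eta)$ for the Rost invariant of a cocycle $\eta$ (see \cite{GMS03}), and $r(G)=r(\eta)$ if $G$ is the twist of a quasi-split simply connected group by $\eta$. Inclusions of root subsystems in a simply laced root system have Rost multiplier $1$. For a cocycle in the split group $\Spin_{2n}$ the Rost invariant is the Arason invariant $e_3$ of the associated quadratic form. For a quasi-split group of type $^2\A_2$ it is a pure symbol modulo $2$, because this group embeds in the split $\G_2$. By \cite{GS10},
\begin{equation}\label{rtits}
r(T(\cO,\cA))=e_3(n_\cO)+f_3(\cA)+g_3(\cA),
\end{equation}
where $n_\cO$ is the norm form. We will use the following results.

(a) The Rost invariant has trivial kernel for the split simply connected group of type $\E_7$. Every quasi-split simply connected group of type $^2\E_6$ embeds in this group as the stabilizer of a vector in the $56$-dimensional representation on which the invariant quartic form does not vanish \cite{Ga01}.

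(b) Let $M$ be a group of type $\E_7$ with trivial Tits algebras over a $2$-special field. If $r(M)$ is a pure symbol modulo $2$, then $M$ has a parabolic subgroup of type $7$ \cite[Section~10]{GPS16}. If $r(M)$ is a sum of two such symbols, then $M$ is isotropic \cite[Corollary~4.2]{GHZ26}. Its anisotropic kernel is then trivial or of type $\D_4$ or $\D_6$, so $M$ has a parabolic subgroup of type $1$.

(c) Let $H$ be a group of type $^2\E_6$ which splits over a quadratic extension. If $r(H)$ is a pure symbol, then $H$ arises from the $\mu_2\times\F_4$ Tits construction \cite[Theorem~3.3]{GP24}. In particular, $H$ has a subgroup of type $\F_4$.
\end{ntt}

\begin{ntt}[Isotropy over a quadratic extension]\label{levi}
We recall a classical device. Let $G$ be simply connected of type $\E_7$ or $\E_8$, let $L/F$ be a quadratic extension, and assume that $G_L$ has a parabolic subgroup $P$ with Levi subgroup of semisimple type $\E_6$. The group $G(L)$ is dense in $R_{L/F}(G_L)$, and $-1$ lies in the Weyl group. So we can choose $P$ opposite to its Galois conjugate $\bar P$. The derived group $H$ of $P\cap\bar P$ is a simply connected $F$-group of type $\E_6$. A Galois automorphism which is non-trivial on $L$ acts on the roots as $-w$ with $w\in W(\E_6)$. Hence $H$ has type $^2\E_6$, with associated quadratic extension $L$. Its Tits class is killed by $3$. This class vanishes if $G_L$ has trivial Tits algebras, since then so does $H_L$.
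\end{ntt}

\begin{ntt}[Quadratic forms]\label{forms}
We put $\pf{a}=\qf{1,-a}$ and write $\tau'$ for the pure part of a Pfister form $\tau$. Besides the basic theory in \cite{Lam05} we need three facts.

(a) A non-zero anisotropic form in $I^4$ of dimension less than $24$ is similar to a $4$-fold Pfister form \cite{Ho98a}.

(b) If $\pi$ and $\rho$ are anisotropic Pfister forms and $\pi\perp-\rho$ has Witt index at least $4$, then they have a common $2$-fold Pfister factor. Two $3$-fold Pfister forms have such a factor if and only if the sum of their Arason invariants is a pure symbol \cite{EL72}.

(c) If $\sigma$ and $\tau$ are Pfister forms and $\sigma\otimes\tau'$ represents $m\ne0$, then $\sigma\otimes\tau\simeq\sigma\otimes\qf{1,m}\otimes\tau_1$ for a Pfister form $\tau_1$ \cite[Chapter~X]{Lam05}.
\end{ntt}

\begin{ntt}[Cycles and the $J$-invariant]\label{cycles}
We write $\Ch$ for the Chow ring modulo $2$, $S^j$ for the Steenrod operations, and $\overline X$ for $X$ over an algebraic closure. A class on $\overline X$ is {\it $K$-rational} if it comes from $X_K$. For the $J$-invariant, which we take at the prime $2$, see \cite{PSZ08}.

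Let $G$ be adjoint of type $\E_7$, with a quaternion division algebra $\cQ$ as Tits algebra. The first entry of $J(G)$ is $1$, and the other entries do not change over $F(\cQ)$ \cite[Theorem~4.1]{Zh24}. By \cite[Table~10B]{GPS16} we therefore have $J(G)=(1,0,0,0)$, $(1,1,0,0)$ or $(1,1,1,0)$ when the anisotropic kernel of $G_{F(\cQ)}$ is trivial, of type $\D_4$ or of type $\D_6$, respectively.
\end{ntt}

\begin{prop}[Vishik, {\cite[Theorem~3.1]{Vi07}}]\label{vishik}
Let $Y$ be a smooth quasi-projective variety and $Z$ a smooth projective quadric of dimension $n>0$ over $F$. If $y\in\Ch^m(\overline Y)$ is $F(Z)$-rational and $m<n/2+j$, then $S^j(y)$ is $F$-rational.
\end{prop}

\section{Zero-cycles on an $\E_8$-variety}\label{sec3}

\begin{prop}\label{point}
Let $G$ be a group of type $\E_8$ with $r(G)=e_3(\pi)$ for a $3$-fold Pfister form $\pi$. Then the variety $X=X_8$ has a zero-cycle of degree $2$ modulo $4$.
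\end{prop}

\begin{proof}
{\it Step 1.} The Chow ring of $\overline X$.

The variety $X$ has dimension $57$. By Duan and Zhao \cite[Theorem~7]{DZ10}, the ring $\CH^*(\overline X)$ is generated by classes $h$, $y_6$, $y_{10}$, $y_{15}$ of codimensions $1$, $6$, $10$, $15$, subject to four relations. The first one reads
\begin{equation}\label{r15}
h^{15}=2w,\qquad w=y_{15}-8h^5y_{10}-5h^3y_6^2+5h^9y_6.
\end{equation}
Modulo $2$ the first two relations become
\begin{equation}\label{r20}
h^{15}=0,\qquad y_{10}^2=h^{14}y_6.
\end{equation}
Modulo $(2,h)$ the last two become $y_6^4=0$ and $y_{15}^2=y_6^5$. Hence $\Ch^*(\overline X)$ is spanned by the monomials $h^iy_6^jy_{10}^ky_{15}^l$ with $i\le14$, $j\le3$ and $k,l\le1$. Only one of them has codimension $57$. So the class of a point in $\Ch^*(\overline X)$ is
\begin{equation}\label{pt}
h^{14}y_6^3y_{10}y_{15}.
\end{equation}
The class $h$ is $F$-rational, being the hyperplane class of the embedding of $X$ in the projective space of the Lie algebra.

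{\it Step 2.} The class $S^4(y_6)$.

By \cite{Kac85} we have
$$\Ch^*(\overline G)=\ff_2[x_3,x_5,x_9,x_{15}]/(x_3^8,x_5^4,x_9^2,x_{15}^2).$$
Moreover, $S^2(x_3)=x_5$. Indeed, the cycle map sends $x_3$ and $x_5$ to the squares of the generators $u_3$ and $u_5=\mathrm{Sq}^2u_3$ of the mod $2$ cohomology of the complex group (see \cite{MT91}).

The quotient of $\Ch^*(\overline G)$ by the ideal generated by the pull-back of $\Ch^{>0}(\overline X)$ is the Chow ring of the derived Levi subgroup of type $\E_7$, which is $\ff_2[x_3,x_5,x_9]/(x_3^2,x_5^2,x_9^2)$. As $h$ pulls back to $0$, the class $y_6$ must pull back to $x_3^2$. Therefore $z=S^4(y_6)$ pulls back to $x_5^2\ne0$, and
$$z=y_{10}+\alpha h^4y_6+\beta h^{10}\quad\text{for some }\alpha,\beta\in\ff_2.$$

{\it Step 3.} The classes $z$ and $y_6^2$ are $F$-rational.

Let $Z$ be the quadric of $\pi$, which has dimension $6$, and let $K=F(Z)$. Then $r(G_K)=0$. Over $K(X)$ the class of $G$ comes from the split simply connected group of type $\E_7$, so it is trivial by \ref{rost}(a). Thus $X_K$ is generically split. By \cite[Theorem~5.17]{PSZ08} its motive modulo $2$ is a sum of Tate twists of the upper motive $R$ of the variety of Borel subgroups of $G_K$.

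Since $r(G_K)=0$, we have $J(G_K)\le(0,0,0,1)$ (see \cite[Section~8]{S16} and \cite[Section~7]{GHZ26}). So the Poincar\'e polynomial of $R$ is $1$ or $1+t^{15}$. A Tate twist of $R$ can therefore contribute to $\Ch^6(\overline X)$ only its class of lowest codimension. This class is $K$-rational, because it is the image of the fundamental class of the variety of Borel subgroups. Consequently, $y_6$ is $K$-rational.

Proposition~\ref{vishik} with $m=n=6$ now shows that $S^4(y_6)=z$ and $S^6(y_6)=y_6^2$ are $F$-rational.

{\it Step 4.} The zero-cycle.

By Step~3 and \eqref{r20}, the class
$$\zeta=z\,y_6^2\,(z^2+\alpha h^8y_6^2)=h^{14}y_6^3y_{10}\in\Ch_{15}(\overline X)$$
is $F$-rational. Choose an integral cycle $\tilde\zeta$ on $X$ which maps to it. By \eqref{r15} we have $\deg(\tilde\zeta h^{15})=2\deg(\tilde\zeta w)$. Since $h\zeta=0$, the class $\tilde\zeta w$ reduces modulo $2$ to $\zeta y_{15}$. It has odd degree by \eqref{pt}.
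\end{proof}

\section{On the Rost invariant of groups of type $^2\E_6$ and $\E_8$}\label{sec4}

The passage from $^2\E_6$ to $\E_7$ in the next proof is the one used in \cite{Ga01}, \cite{GP24} and \cite{GHZ26}. The group $H$ may well be anisotropic.

\begin{prop}\label{spin10}
Let $F$ be $2$-special and let $H$ be a simply connected group of type $^2\E_6$ with trivial Tits algebras. If $r(H)$ is a sum of two pure symbols modulo $2$, then $H$ contains $\Spin(\varphi)$ for a $10$-dimensional quadratic form $\varphi$ over $F$.
\end{prop}

\begin{proof}
We twist the embedding in \ref{rost}(a). This gives a simply connected group $M$ of type $\E_7$ with $r(M)=r(H)$, a $56$-dimensional representation $V$ over $F$ with invariant quartic form $\Delta$, and a vector $v\in V$ with $\Delta(v)\ne0$ and stabilizer $H$. We are free to move $v$ by $M(F)$.

By \ref{rost}(b) the group $M$ has a parabolic subgroup of type $1$. The associated cocharacter is the coroot of the highest root. It defines gradings over $F$
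$$\mathrm{Lie}(M)=\mathfrak m_{-2}\oplus\dots\oplus\mathfrak m_2,\qquad V=V_{-1}\oplus V_0\oplus V_1.$$
The derived Levi subgroup is $\Spin(W)$, where $W=V_{-1}$ is a $12$-dimensional quadratic space. The spaces $\mathfrak m_1$ and $V_0$ are its two half-spin modules. The lines $\mathfrak m_{\pm2}$ generate a subgroup $\SL_2$ commuting with $\Spin(W)$, and $V_{-1}\oplus V_1=F^2\otimes W$.

The pairing $\mathfrak m_1\times W\to V_0$ is non-zero, because $\mathfrak m_2=[\mathfrak m_1,\mathfrak m_1]$ acts non-trivially on $W$. Being equivariant, it is the Clifford multiplication up to a scalar. In particular, every anisotropic vector of $W$ defines a bijection $\mathfrak m_1\to V_0$.

The orbit of $v$ under $M\times\mathbb G_m$ is dense in $V$, and $M(F)$ is dense in $M$. So we may assume that the component $v_{-1}\in W$ is anisotropic. For $n\in\mathfrak m_1$ the middle component of $\exp(n)v$ is $v_0+nv_{-1}$, and this vanishes for a suitable $n$. Thus we may assume that
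$$v=e_1\otimes w_1+e_2\otimes w_2\in F^2\otimes W.$$
The restriction of $\Delta$ to $F^2\otimes W$ is invariant under $\SL_2\times\SO(W)$. Hence it is a multiple of the Gram determinant of $w_1,w_2$. As $\Delta(v)\ne0$, these vectors span a non-degenerate plane. If $\varphi$ is its orthogonal complement, then $\Spin(\varphi)$ fixes $v$.
\end{proof}

\begin{lem}\label{q16}
A $16$-dimensional form $q\in I^3$ whose Arason invariant is a pure symbol has a subform similar to a $3$-fold Pfister form.
\end{lem}

\begin{proof}
Let $e_3(q)=e_3(\pi)$ for a $3$-fold Pfister form $\pi$, and scale $q$ so that it represents $1$. The form $q\perp-\pi\in I^4$ is isotropic. By \ref{forms}(a), $q$ is Witt equivalent to $\pi\perp\rho$, where $\rho$ is similar to a $4$-fold Pfister form $\rho_0$. The assertion is clear if $\pi$ or $\rho$ is hyperbolic.

Otherwise $\pi\perp\rho$ has Witt index at least $4$. If $c$ is a common value of $\pi$ and $-\rho$, then $\pi\perp\rho\simeq\qf{c}(\pi\perp-\rho_0)$. By \ref{forms}(b) we can write $\pi\simeq\sigma\otimes\pf{x}$ and $\rho_0\simeq\sigma\otimes\pf{y,z}$. Comparing dimensions and Witt classes gives $q\simeq\qf{c}\,\sigma\otimes\qf{-x,y,z,-yz}$, which has a subform as required.
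\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition 2) implies 1) by \eqref{rtits}, since a class which becomes a pure symbol over an extension of odd degree is a pure symbol \cite[Proposition~2]{Ro99}. It also implies the last assertion: any field splitting the common quaternion algebra splits $\cO$ and $\cA$.

For the converse we may assume that $F$ is $2$-special, so that $r(G)$ is a pure symbol. It suffices to prove that $G\simeq T(\cO,\cA)$ for some $\cO$ and $\cA$. Indeed, $\cA$ is then reduced because $F$ is $2$-special, and \eqref{rtits} and \ref{forms}(b) provide the common quaternion subalgebra.

{\it Step 1.} A subgroup of type $\E_6$.

By Proposition~\ref{point} the variety $X_8$ has a point over an extension $L/F$ of degree at most $2$. The derived Levi subgroup of type $\E_7$ in $G_L$ has Rost invariant $r(G)_L$. By \ref{rost}(b), $G_L$ has a parabolic subgroup of type $\{7,8\}$.

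If $L=F$, its derived Levi subgroup is an inner form of $\E_6$ with trivial Tits algebras. This is the isometry group of the norm of an Albert algebra, so it contains a group of type $\F_4$, and we are done by \ref{tits}. We assume from now on that $L/F$ is quadratic. Then \ref{levi} gives a subgroup $H\subset G$ of type $^2\E_6$ with trivial Tits algebras.

{\it Step 2.} The Rost invariant of $H$.

The centralizer $C$ of $H$ is simply connected of type $\A_2$. The connected center of $P\cap\bar P$ is a maximal torus of $C$, and the Galois group acts on its characters through $\mathrm{Gal}(L/F)=\{\pm1\}$. So $C$ has type $^2\A_2$ and splits over $L$. In particular, its Tits algebras are trivial.

There is therefore a cocycle in $H\times C$ which twists both factors into quasi-split groups $H^q$ and $C^q$. It twists $G$ into a group of $F$-rank at least $4+1$, and such a group is split. Twisting back, we see that the class of $G$ comes from a pair $(\eta,\xi)\in H^1(F,H^q\times C^q)$. Hence $r(G)=r(\eta)+r(\xi)$. Since $r(\xi)$ is a pure symbol, $r(H)=r(\eta)$ is a sum of two pure symbols. By Proposition~\ref{spin10}, $H$ contains $\Spin(\varphi)$ with $\dim\varphi=10$.

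{\it Step 3.} A quadratic form of dimension $16$.

Over an algebraic closure all subgroups of type $\D_5$ in $\E_6$ are conjugate. So $\Spin(\varphi)$ becomes the standard subgroup $\Spin_{10}\subset\HSpin_{16}\subset\E_8$. The generator $\varepsilon$ of the kernel of $\Spin(\varphi)\to\SO(\varphi)$ becomes the central involution of $\HSpin_{16}$. Thus the centralizer of $\varepsilon$ in $G$ is an $F$-group of type $\D_8$. It is covered by $\Spin(B,\sigma)$ for a central simple algebra $B$ of degree $16$ with orthogonal involution.

The $16$-dimensional representation restricts to $\Spin(\varphi)$ as the sum of the vector representation and six trivial ones. The projection onto the first summand is an idempotent $e\in B$, and $eBe$ is the endomorphism algebra of the space of $\varphi$. Hence $B$ is split, and $\sigma$ is adjoint to a $16$-dimensional form $q$.

The $(-1)$-eigenspace of $\varepsilon$ in $\mathrm{Lie}(G)$ is a half-spin representation defined over $F$. So $q$ has trivial discriminant and Clifford invariant, that is, $q\in I^3$. Some cocycle in $\Spin(q)$ therefore twists this group, and with it $G$, into a split group. Twisting back as in Step~2 gives
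\begin{equation}\label{re3}
r(G)=e_3(q).
\end{equation}

{\it Step 4.} A subgroup of type $\G_2$.

By \eqref{re3} and Lemma~\ref{q16}, the form $q$ has a subform similar to the norm of an octonion algebra $\cO$. The composition $\Aut(\cO)\to\Spin(n_\cO)\to\Spin(q)\to G$ is a form of the standard embedding of $\G_2$. By \ref{tits}, $G$ is a Tits construction.
\end{proof}

\begin{rem}
If $r(G)$ has odd order, then Theorem~\ref{main} makes the formula $u(G)=f_5(\cA)$ of \cite{GS10} for Semenov's invariant applicable to $G$ after an extension of odd degree.
\end{rem}

\section{Groups of type $\E_7$ and a cohomological invariant of degree $5$}\label{sec5}

A group $G$ of type $\E_7$ has $J(G)\le(1,0,0,0)$ if and only if it splits over the function field of the Severi--Brauer variety of its Tits algebra \cite[Section~7]{GHZ26}. This variety and the variety of Borel subgroups then have the same upper motive, of rank at most $2$. So the Tits algebra has index at most $2$ by \cite{Ka95}. Thus Theorem~\ref{mainE7} covers all groups with $J$-invariant $(1,0,0,0)$.

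Henke attaches to such a group an invariant $h_5(G)\in H^5(F,\zz/2)$ and proves that
\begin{equation}\label{h5}
h_5(T(\cQ,\cA))=f_5(\cA)\quad\text{if $\cA$ splits over $F(\cQ)$}
\end{equation}
(see \cite[Theorem~12.3.6]{He23} and \cite[Section~5]{GHZ26}).

\begin{ntt}[Involutions of type $\A_1\D_6$]\label{pairs}
The split adjoint group of type $\E_7$ has one geometric conjugacy class of involutions $\varepsilon$ whose centralizer $Z$ has dimension $69$. The group $Z$ is connected of type $\A_1\D_6$ with center $\{1,\varepsilon\}$, and $Z/\{1,\varepsilon\}=\PGL_2\times\PGO^+_{12}$. The representations of dimensions $133$ and $56$ decompose as
\begin{equation}\label{branch}
(3,1)\oplus(1,66)\oplus(2,32)\qquad\text{and}\qquad(2,12)\oplus(1,32').
\end{equation}
The twisted forms $(G,\varepsilon)$ are classified by $H^1(F,Z)$. We say that $(G,\varepsilon)$ {\it belongs to} a $12$-dimensional form $q\in I^2$ if the $\D_6$-factor of the centralizer is covered by $\Spin(q)$. By \eqref{branch} the Clifford invariant of $q$, the quaternion algebra of the $\A_1$-factor and the Tits algebra of $G$ are then Brauer equivalent.

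Conversely, let the Clifford invariant of $q$ be the class of a quaternion algebra $\cQ$. The pair $(\cQ,q)$ defines a class in $H^1(F,Z/\{1,\varepsilon\})$. This class does not depend on the numbering of the two components of the even Clifford algebra, since a reflection interchanges them. Its image in $H^2(F,\mu_2)$ is $2[\cQ]=0$. Hence there are pairs $(G,\varepsilon)$ belonging to $q$. Two pairs belonging to similar forms are twists of each other by an element of $H^1(F,\{1,\varepsilon\})=F^\times/F^{\times2}$.
\end{ntt}

\begin{proof}[Proof of Theorem~\ref{mainE7}]
{\it Step 1.} Recognition.

Let $L\subset\cQ$ be a quadratic subfield. The extension $L(\cQ)/L$ is rational, so $G_L$ is split. By \ref{levi} the simply connected cover $\tilde G$ contains a subgroup $H$ of type $^2\E_6$ which splits over $L$. In particular, $2r(H)=0$.

As in Step~2 of the previous proof, $\tilde G$ is the twist of a group $G'\supset H^q$ by a cocycle $\eta$ in the quasi-split group $H^q$, and $r(\eta)=r(H)$. Over $F(\cQ)$ the group $G'$ has trivial Tits algebras and rank at least $4$, so it is split. Since $\tilde G$ is split over this field too, the class of $\eta$ in $H^1(F(\cQ),G')$ comes from the center. It is trivial, because the center lies in a split torus. Thus $r(H)$ vanishes over $F(\cQ)$. By Arason's theorem \cite{Ar75}, the classes in $H^3(F,\zz/2)$ with this property are the symbols $[\cQ]\cup(c)$.

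Now \ref{rost}(c) gives a subgroup of type $\F_4$ in $H$, and $G\simeq T(\cQ,\cA)$ by \ref{tits}. Over $F(\cQ)$ the Rost invariant of $G$ is $f_3(\cA)+g_3(\cA)$, and it is zero. Hence $g_3(\cA)=0$ over $F$, and $f_3(\cA)$ has the form $[\cQ]\cup(c)$. This proves the first assertion.

For an octonion algebra $\cO$ we put $\cA(\cO,\gamma,\nu)=\mathcal H_3(\cO,\qf{1,-\gamma,-\nu})$. The invariant $f_5$ of this algebra corresponds to the Pfister form $n_\cO\otimes\pf{\gamma,\nu}$. By \eqref{h5} the image of $h_5$ is as stated. It remains to prove injectivity.

{\it Step 2.} A common $4$-fold Pfister factor.

Let $\cA_i=\cA(\cO_i,\gamma_i,\nu_i)$, $i=1,2$, with $n_{\cO_i}=n_\cQ\otimes\pf{c_i}$, have the same $5$-fold Pfister form $\pi$. We may assume that $\cO_1\not\simeq\cO_2$, as otherwise $\cA_1\simeq\cA_2$. We claim that the parameters can be chosen so that
\begin{equation}\label{common}
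\nu_1=\nu_2=:\nu,\qquad n_{\cO_1}\otimes\pf{\gamma_1}\simeq n_{\cO_2}\otimes\pf{\gamma_2}=:\rho.
\end{equation}
If $\pi$ is hyperbolic, we take all of them equal to $1$. Otherwise we cancel $n_\cQ$ in the inclusion $n_{\cO_2}\subset\pi$. This shows that $-c_2=-c_1x+m$, where $x$ is a value of $n_\cQ$, possibly zero, and $m$ is a value of $n_{\cO_1}\otimes\pf{\gamma_1,\nu_1}'$. We have $m\ne0$, since $\cO_1\not\simeq\cO_2$. Put $\rho=n_{\cO_1}\otimes\qf{1,m}$. By \ref{forms}(c), first with $\sigma=n_{\cO_1}$ and then with $\sigma=n_\cQ$, we get $\pi\simeq\rho\otimes\pf{\nu}$ and $\rho\simeq n_{\cO_2}\otimes\pf{\gamma}$ for some $\nu$ and $\gamma$. Since $f_3$ and $f_5$ classify reduced Albert algebras, the claim follows.

{\it Step 3.} Comparison of two involutions.

Conjugation by $\mathrm{diag}(1,1,-1)$ is an automorphism $\varepsilon_i$ of $\cA(\cO_i,\gamma_i,1)$. Twisting through $\varepsilon_i$ by $s\in F^\times/F^{\times2}$ yields $\cA(\cO_i,\gamma_i,s)$. The fixed subalgebra of $\varepsilon_i$ has dimension $11$, and the centralizer of $\varepsilon_i$ in the automorphism group is $\Spin(\psi_i)$, where $\psi_i=\qf{1}\perp\qf{-\gamma_i}n_{\cO_i}$.

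Consider $\varepsilon_i$ as an element of $G_i=T(\cQ,\cA(\cO_i,\gamma_i,1))$. We have
\begin{equation}\label{lie}
\mathrm{Lie}(T(\cQ,\cA))=(\mathfrak{sl}_1(\cQ)\otimes\cA)\oplus\mathrm{Der}(\cA),
\end{equation}
so its centralizer in $G_i$ has dimension $3\cdot11+36=69$. The group $\Spin(\psi_i)$ maps to the $\D_6$-factor and acts on the $12$-dimensional representation as the sum of the vector representation and three trivial ones. As in Step~3 of the previous proof, it follows that $(G_i,\varepsilon_i)$ belongs to a form $q_i\in I^2$, which we may scale to contain $\psi_i$. The complement of $\qf{-\gamma_i}n_{\cO_i}$ in $q_i$ is a $4$-dimensional form in $I^2$ which represents $1$. By \ref{pairs} its Clifford invariant is $[\cQ]$. Therefore
$$q_i\simeq n_\cQ\perp\qf{-\gamma_i}n_{\cO_i},\qquad q_i\perp\qf{-c_i}n_\cQ\simeq\rho.$$
As $\rho$ represents $-c_i$, we get $\qf{-c_i}q_i\perp n_\cQ\simeq\rho$. By Witt cancellation $q_1$ and $q_2$ are similar.

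By \ref{pairs} the pair $(G_2,\varepsilon_2)$ is the twist of $(G_1,\varepsilon_1)$ by some $\nu_0\in F^\times$. Hence
$$T(\cQ,\cA(\cO_2,\gamma_2,s))\simeq T(\cQ,\cA(\cO_1,\gamma_1,s\nu_0))\quad\text{for all }s\in F^\times.$$
For $s=1$ formula \eqref{h5} shows that $\rho\otimes\pf{\nu_0}$ is hyperbolic. So $\cA(\cO_1,\gamma_1,\nu\nu_0)\simeq\cA_1$. Taking $s=\nu$ we obtain $T(\cQ,\cA_2)\simeq T(\cQ,\cA_1)$.
\end{proof}

\section{Anisotropic groups of type $\E_7$ and $\E_8$}\label{sec6}

Our examples are ramified twists over fields of Laurent series, in the spirit of Tits' constructions in \cite{Ti90}. The next lemma is an instance of Bruhat--Tits theory, but it has a short direct proof.

Let $G_1$ be a semisimple group over a field $k$ and $\varepsilon\in G_1(k)$ an involution, with eigenspace decomposition $\mathfrak g_1=\mathfrak k\oplus\mathfrak p$. The {\it ramified twist} of $(G_1,\varepsilon)$ is the group $G$ over $k((t))$ obtained by twisting through $\varepsilon$ by the class of $t$. Its Lie algebra is $\mathfrak g=\mathfrak k((t))\oplus t^{1/2}\mathfrak p((t))$. An extension of $k((t))$ of odd degree has the form $k'((s))$, where $[k':k]$ is odd and $s/t$ is a square. Over it, $G$ is the ramified twist of $(G_1,\varepsilon)_{k'}$.

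\begin{lem}\label{loop}
Assume that the centralizer of $\varepsilon$ in $G_1$ contains no non-trivial split torus.

1) The group $G$ is anisotropic.

2) Let $\mathfrak s\subset\mathfrak g$ be a finite-dimensional semisimple Lie algebra over $k$. Then there is an embedding $\mathfrak s\to\mathfrak k$, $x\mapsto\bar x$, such that $\ad x$ on $\mathfrak g$ and $\ad\bar x$ on $\mathfrak g_1$ have the same characteristic polynomial.
\end{lem}

\begin{proof}
A non-zero nilpotent element of $\mathfrak k$ or $\mathfrak p$ would lie in an $\mathfrak{sl}_2$-triple whose semisimple element belongs to $\mathfrak k$. This would give a split torus centralizing $\varepsilon$. So there are no such elements.

Let $x\in\mathfrak g$ be non-zero, with lowest term $t^{i/2}x_i$. The characteristic polynomial of $t^{-i/2}\ad x$ reduces to that of $\ad x_i$, which is not nilpotent. Thus $\ad x$ has an eigenvalue of valuation $i/2$. In particular, $x$ is not nilpotent, which proves 1). If $x\in\mathfrak s$, then the eigenvalues of $\ad x$ are algebraic over $k$. Hence $i=0$, and $\bar x=x_0$ has the required properties.
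\end{proof}

\begin{thm}\label{j1110}
There is a group of type $\E_7$ with $J$-invariant $(1,1,1,0)$ which is anisotropic over every extension of odd degree.
\end{thm}

\begin{proof}
Let $k=\mathbb Q(a,x_1,\dots,x_6)$ and $q=\pf{a}\otimes\qf{x_1,\dots,x_6}$. The Clifford invariant of $q$ is the class of the division algebra $\cQ=(a,d)$, where $d=-x_1\cdots x_6$. Over the rational field $k(\sqrt d)=\mathbb Q(a,x_1,\dots,x_5,\sqrt d)$ we have
$$q\simeq\pf{a}\otimes\qf{x_1,\dots,x_5,-x_1\cdots x_5}.$$
Up to sign, the twelve entries are distinct square-free monomials, so this form is anisotropic. As $k(\sqrt d)$ splits $\cQ$, the form $q$ is anisotropic over $k(\cQ)$.

Choose a pair $(G_1,\varepsilon)$ belonging to $q$ (see \ref{pairs}), and let $G$ be its ramified twist over $F=k((t))$. The groups $\SL_1(\cQ)$ and $\Spin(q)$ stay anisotropic over extensions of odd degree. By Lemma~\ref{loop} so does $G$.

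Over $F(\cQ)$ the subgroup $\SL_1(\cQ)\subset G$ acquires a split torus. The semisimple part of the centralizer of this torus is covered by $\Spin(q)$, which is anisotropic because $F(\cQ)\subset k(\cQ)((t))$. Hence $G_{F(\cQ)}$ has anisotropic kernel of type $\D_6$, and $J(G)=(1,1,1,0)$ by \ref{cycles}.
\end{proof}

We turn to the limits of Theorems~\ref{main} and \ref{mainE7}.

\begin{prop}\label{sharp8}
There is a group of type $\E_8$ whose Rost invariant is a sum of two symbols modulo $2$ with a common slot, and which is not a Tits construction over any extension of odd degree.
\end{prop}

\begin{proof}
Let $k=\mathbb C((x_1))\cdots((x_4))((a))$. Write $\rho=\pf{x_1,x_2,x_3,x_4}=\alpha\perp\tau$, where $\alpha=\qf{x_1,x_2,x_1x_2,x_3,x_4,x_3x_4}$. The $16$-dimensional form $q=\tau\perp\qf{a}\alpha$ is Witt equivalent to $\rho\perp\pf{a}\otimes\alpha$, so it lies in $I^3$. Twist the split group of type $\E_8$ by a cocycle in $\Spin_{16}$ with form $q$. Let $G$ be the ramified twist of the result with respect to the central involution of $\HSpin(q)$. The argument for \eqref{re3} gives
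$$r(G)=e_3(q)=(a,x_1,x_2)+(a,x_3,x_4).$$

Suppose that $G_K\simeq T(\cO,\cA)$ for an extension $K/k((t))$ of odd degree. By \eqref{rtits} the algebra $\cA$ is reduced and $r(G)_K=e_3(n_\cO)+f_3(\cA)$. The ring $H^*(K,\zz/2)$ is the exterior algebra on $x_1,\dots,x_4,a,t$. The class $r(G)_K$ is not a pure symbol, so the two summands are non-zero and correspond to $3$-dimensional subspaces of $K^\times/K^{\times2}$. These subspaces are not complementary, since $r(G)$ does not involve $t$. A common non-trivial element $b$ satisfies $(b)\cup r(G)=0$, whence $b=a$.

Thus $K(\sqrt a)$ splits $\cO$ and $\cA$, and therefore $G$. On the other hand, over $k(\sqrt a)$ the form $q$ is isometric to the anisotropic form $\rho$. So $G$ is anisotropic over $K(\sqrt a)$ by Lemma~\ref{loop}, a contradiction.
\end{proof}

\begin{prop}\label{sharp7}
There is a group of type $\E_7$ with $J$-invariant $(1,1,0,0)$ which is not of the form $T(\cQ,\cA)$ over any extension of odd degree.
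\end{prop}

\begin{proof}
We start from Hoffmann's non-similar half-neighbors (\cite{Ho98b}, see also \cite{Iz98}). These are $8$-dimensional forms $\varphi$ and $\varphi^*$ over a field $k_0$ with the following properties: they are not similar, $\varphi\perp-\varphi^*$ is similar to a $4$-fold Pfister form, and $\varphi=n_\cQ\perp\qf{\kappa}n_{\cQ_1}$ for some quaternion algebras $\cQ$ and $\cQ_1$.

The Pfister form is anisotropic, and hence so are $\varphi$ and $\varphi^*$. We have $\cQ\not\simeq\cQ_1$, as otherwise both forms would be similar to the same $3$-fold Pfister form. Over $k_0(\cQ)$ the form $\varphi$ is isotropic. So the Pfister form becomes hyperbolic, and $\varphi^*$ becomes isotropic.

Over $k=k_0((x))$ put $q=\varphi^*\perp\qf{x}n_{\cQ_1}$. This is an anisotropic form in $I^2$ with Clifford invariant $[\cQ]$. Let $G$ over $F=k((t))$ be the ramified twist of a pair belonging to $q$. Over $F(\cQ)$ the form $q$ lies in $I^3$ and is isotropic. It is not hyperbolic, as its second residue $n_{\cQ_1}$ at $x$ shows. So its anisotropic part has dimension $8$, the group $G_{F(\cQ)}$ has anisotropic kernel of type $\D_4$, and $J(G)=(1,1,0,0)$.

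Suppose that $G$ is a Tits construction over an extension of odd degree. Non-similar forms stay non-similar over such extensions, by Springer's theorem and Scharlau's transfer. So after replacing $k_0$, $x$ and $t$ we may assume that $G\simeq T(\cQ,\cA)$ over $F$.

By \eqref{lie}, $\mathfrak g$ contains $\mathfrak s=\mathfrak{sl}_1(\cQ_k)$, acting with geometric constituents of dimensions $1$ and $3$. Lemma~\ref{loop} gives an embedding $\mathfrak s\to\mathfrak k=\mathfrak{sl}_1(\cQ_k)\oplus\mathfrak{so}(q)$ with the same constituents on $\mathfrak g_1$. Its projection to $\mathfrak{so}(q)$ is non-zero, since the first summand has $2$-dimensional constituents by \eqref{branch}. The exterior square of the space of $q$ lies in $\mathfrak g_1$. Hence the constituents of $\mathfrak s$ on this space have dimension at most $3$. On a non-trivial isotypic component $q$ is therefore a multiple of $n_\cQ$ or of $n_\cQ'$. In either case $q$ has a subform similar to $n_\cQ'$.

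Taking residues at $x$ and using $\cQ\not\simeq\cQ_1$, we find that $\varphi^*$ contains $\qf{\lambda}n_\cQ'$ for some $\lambda\in k_0^\times$. The anisotropic part of $\varphi^*\perp\qf{-\lambda}n_\cQ$ then lies in $I^2$, has dimension at most $6$, and has Clifford invariant $[\cQ_1]$. So it is similar to $n_{\cQ_1}$, and $\varphi^*\simeq\qf{\lambda}n_\cQ\perp\qf{\kappa\mu}n_{\cQ_1}$ for some $\mu$.

The congruence $\varphi\equiv\varphi^*$ modulo $I^4$ now gives $n_\cQ\otimes\pf{\lambda}\simeq n_{\cQ_1}\otimes\pf{\mu}$. Hence $\qf{\lambda}n_\cQ\perp\qf{-\mu}n_{\cQ_1}\simeq n_\cQ\perp-n_{\cQ_1}$ is isotropic. A common value $\nu$ of $\qf{\lambda}n_\cQ$ and $\qf{\mu}n_{\cQ_1}$ satisfies $\qf{\nu}\varphi\simeq\varphi^*$, a contradiction.
\end{proof}

\section{Freudenthal magic square}\label{sec7}

The table records whether the groups with a given invariant arise, up to extensions of odd degree, from the constructions $\A_1\times\F_4$ and $\G_2\times\F_4$. Here $r$ is the $2$-primary component of the Rost invariant over a $2$-special closure, and symbols are taken modulo $2$.

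\begin{center}
\begin{tabular}{c|l|l|l}
Type & Invariant & Tits construction & Reference\\
\hline
$\E_7$ & $J\le(0,1,0,0)$ & always & \cite{GPS16}\\
$\E_7$ & $J=(1,0,0,0)$ & always & Theorem~\ref{mainE7}\\
$\E_7$ & $J=(1,1,0,0)$ & not always & Proposition~\ref{sharp7}\\
$\E_7$ & other values of $J$ & never & \cite{GHZ26}\\
\hline
$\E_8$ & $r$ is a pure symbol & always & Theorem~\ref{main}\\
$\E_8$ & $r$ has symbol length $2$ & not always & Proposition~\ref{sharp8}\\
$\E_8$ & other values of $r$ & never & \eqref{rtits}
\end{tabular}
\end{center}

Theorem~\ref{j1110} completes the list in \cite[Section~6]{GHZ26}. The $J$-invariants of the adjoint groups of type $\E_7$ which stay anisotropic over all extensions of odd degree are exactly
$$(0,1,1,1),\quad(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(1,1,1,1).$$

\end{document}
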